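# MHV-Vertices for Gravity at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MHV-vertex expansion of Bjerrum-Bohr, Dunbar, Ita, Perkins and Risager rests on a large-$z$ assumption that fails for twelve or more gravitons. We prove an expansion that holds for every N$^k$MHV graviton tree amplitude with any number of legs. The vertices are on-shell MHV amplitudes for an enlarged set of states, and each is a single determinant.

## 1 Introduction

Gluon tree amplitudes can be assembled from the Parke–Taylor amplitudes [1],

$$A_n(1^+,\dots,r^-,\dots,s^-,\dots,n^+)=\frac{\langle rs\rangle^4}{\langle12\rangle\langle23\rangle\cdots\langle n1\rangle}.\tag{1.1}$$

In the rules of Cachazo, Svrček and Witten (CSW) [2], an N$^k$MHV amplitude, which has $k+2$ negative helicities, is a sum of trees with $k+1$ such vertices and $k$ scalar propagators. Risager [3] derived these rules by applying the residue argument of [4] to a shift of the negative helicity legs,

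$$\bar\lambda_r\to\bar\lambda_r+z\,w_r\,\bar\eta,\qquad \sum_r w_r\lambda_r=0.\tag{1.2}$$

Bjerrum-Bohr, Dunbar, Ita, Perkins and Risager [5] used this shift to obtain rules for gravity, assuming that the shifted amplitudes vanish at large $z$. The NMHV amplitude was later found to scale as $z^{n-12}$ [6,7], so these rules miss a boundary term for $n\ge12$.

Conde and Rajabi [8] computed the boundary term at twelve points and gave a recursive procedure for higher $n$. Belayneh, Cachazo and Leon [9] found the leading NMHV asymptotics and a numerical algorithm for the boundary term. Other multi-line shifts also have poles at infinity [10,11]. A residue prescription for NMHV amplitudes was proposed in [12] and evaluated at six and seven points, and twistor actions have been suggested as a source of MHV rules [13,14]. To our knowledge no expansion valid for all $n$ and $k$ has been established (see also [15], section 15.1).

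Here we construct one. We write gravity as a double copy and apply (1.2) while holding fixed every contraction that involves a polarisation vector of the second copy. The shifted function is a genuine amplitude in a space with extra null directions, so it still factorises. We prove three results.

1. The shifted amplitude is $O(z^{-2})$ for all $n$ and all $k\ge1$.
2. Every N$^k$MHV amplitude is a sum over MHV diagrams with unshifted scalar propagators and no boundary term. Each numerator is an explicit weighted average of products of on-shell MHV vertices.
3. For $k\le3$ and all $n$, one product of vertices per diagram suffices, evaluated at the momenta prescribed in [5].

Inserting the gluon rules directly into a double-copy formula would also give a sum over MHV diagrams. Its numerators, however, would be sums over orderings of all the legs and would not be expressed through vertices.

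## 2 Graviton Scattering Amplitudes

Fix reference spinors $\xi$ and $\bar\eta$, and scale the external spinors so that

$$\lambda_i=(1,x_i),\qquad \bar\lambda_i=(u_i,v_i),\qquad \langle\xi i\rangle=1,\qquad [i\bar\eta]=u_i,$$
$$\langle ij\rangle=x_{ij}=x_i-x_j,\qquad [ij]=u_iv_j-v_iu_j.\tag{2.1}$$

The shift (1.2) moves only the $v_r$. The scalar product is normalised as $(\lambda\bar\lambda)\cdot(\lambda'\bar\lambda')=\langle\lambda\lambda'\rangle[\bar\lambda\bar\lambda']$. Labels $r,s$ denote negative helicity legs and $a,b$ positive ones. Our results are identities of rational functions, so we take the kinematics to be generic.

For a partition $L|R$ of the legs, define an internal leg $I$ by

$$u_I=\sum_{i\in L}u_i,\qquad v_I=\sum_{i\in L}v_i,\qquad x_I=\frac1{u_I}\sum_{i\in L}u_ix_i,$$
$$P_I^2\equiv\sum_{i<j\in L}k_i\cdot k_j=u_I\sum_{i\in L}x_{Ii}\,v_i.\tag{2.2}$$

Then $\lambda_I\propto P_I|\bar\eta]$ is the CSW spinor and does not depend on $v$. We write $\bar I$ for the leg $(x_I,-u_I,-v_I)$.

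We use the scattering-equation formula [16]. For null momenta $K_i$ and transverse polarisations $e_i$ in any dimension, let

$$\Psi(e)=\begin{pmatrix}\mathsf A&-\mathsf C^T\\ \mathsf C&\mathsf B\end{pmatrix},\qquad \mathsf A_{ij}=\frac{K_i\cdot K_j}{\sigma_{ij}},\quad \mathsf B_{ij}=\frac{e_i\cdot e_j}{\sigma_{ij}},\quad \mathsf C_{ij}=\frac{e_i\cdot K_j}{\sigma_{ij}},\tag{2.3}$$

with $\mathsf A_{ii}=\mathsf B_{ii}=0$ and $\mathsf C_{ii}=-\sum_{j\ne i}\mathsf C_{ij}$. The reduced Pfaffian $\mathrm{Pf}'\Psi$ is $\pm1/\sigma_{ij}$ times the Pfaffian with the rows and columns of $K_i,K_j$ removed.

Consider the tree amplitude $\mathcal M$ of gravity coupled to a two-form and a dilaton, with polarisation tensors $\epsilon_i\otimes e_i$. It is the sum of $\mathrm{Pf}'\Psi(\epsilon)\,\mathrm{Pf}'\Psi(e)$, divided by a Jacobian, over the solutions of $\sum_{j\ne i}K_i\cdot K_j/\sigma_{ij}=0$.

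On these solutions $\mathrm{Pf}'\Psi(e)=\sum_\alpha\mathsf n_\alpha/(\sigma_{\alpha_1\alpha_2}\cdots\sigma_{\alpha_n\alpha_1})$, where $\alpha$ runs over orderings. The $\mathsf n_\alpha$ are polynomials in the scalar products, linear in each $e_i$ and of degree $n-2$ in the momenta [17]. Hence

$$\mathcal M\propto\sum_\alpha\mathsf n_\alpha(e,K)\,A_\alpha(\epsilon,K),\tag{2.4}$$

where the $A_\alpha$ are colour-ordered gluon amplitudes.

We strip couplings and phases so that graviton amplitudes $M_n$ factorise as $M_LM_R/P^2$, with the MHV normalisation given in section 2.2. The same constants are used for all polarisations.

### 2.1 An Enlarged Set of States

The first copy always has the four-dimensional polarisations $\epsilon_a=\xi\bar\lambda_a$ and $\epsilon_r=\lambda_r\bar\eta/u_r$.

For the second copy, define a *state* to be a pair $(q,\beta)$. Here $q$ assigns a charge $q_j$ to every leg, with $\sum_jq_j=0$, and $\beta$ assigns a number $\beta_r$ to every negative leg. Each positive leg $a$ carries a state $(q^a,\beta^a)$. There is one further state, labelled $0$, whose charges are tied to the momenta by $q^0\equiv v$. Its numbers $\beta^0_r$ are free.

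For each positive leg, add to space-time two null directions $\nu_a,\bar\nu_a$, whose only non-zero scalar products are $\nu_a\cdot\bar\nu_a=1$. Set

$$K_j=k_j+\sum_ac_{aj}\nu_a,\qquad c_{aj}=u_aq^a_j-q^a_au_j,$$
$$e_a=\bar\nu_a,\qquad e_r=\frac1{u_r}\Big(\beta^0_r\,\lambda_r\bar\eta+\sum_a\beta^a_r\,u_a\nu_a\Big).\tag{2.5}$$

The $K_j$ are null and sum to zero, and $e_j\cdot K_j=0$. Leg $a$ is a Kaluza–Klein photon that couples to leg $j$ with strength $c_{aj}$. The non-zero contractions in the second copy are

$$K_i\cdot K_j=x_{ij}[ij],\qquad e_a\cdot K_j=c_{aj},\qquad e_r\cdot K_j=-\beta_r^0\,\frac{x_{rj}u_j}{u_r},\qquad e_r\cdot e_a=\beta_r^a\,\frac{u_a}{u_r}.\tag{2.6}$$

The first copy does not see the extra directions, so the $A_\alpha$ are ordinary helicity amplitudes. The amplitude $\mathcal M$ is linear in each pair $(q^a,\beta^a)$. For each $r$ it is also linear in the list $(\beta_r^\mu)$, where $\mu$ runs over $0$ and the positive legs.

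For the choice

$$q^a=v,\qquad \beta^a_r=\beta^0_r=1,\tag{2.7}$$

the contractions (2.6) are exactly those of $e_i=\epsilon_i$. Thus $\mathcal M=M_n$, the pure graviton amplitude.

### 2.2 MHV Vertices

Let $1,2$ be the only negative legs. Regard $u$ and $v$ as columns indexed by the positive legs, and define

$$\Phi_{ab}=-\frac{c_{ab}}{x_{ab}}\quad(a\neq b),\qquad \Phi_{aa}=\sum_{j\ne a}\frac{c_{aj}}{x_{aj}},\qquad (y_r)_a=\frac{\beta_r^a\,u_a}{x_{ra}}.$$

Then $\mathcal M$ equals the $n\times n$ determinant

$$\boxed{\;\mathcal V=\frac{x_{12}^3}{u_1u_2}\,\det\begin{pmatrix}\Phi&y_1&y_2\\ v^T&\beta^0_1&\beta^0_2\\ u^T&0&0\end{pmatrix}.\;}\tag{2.8}$$

To derive this, note that $\sigma_i=x_i$ solves the scattering equations. By (1.1) and (2.4), $\mathcal M\propto x_{12}^4\,\mathrm{Pf}'\Psi(e)$ at this solution. Remove $K_1,K_2$ and write the Pfaffian as an integral of $\exp S$ over anticommuting variables $\theta_a$ and $\chi_i$, with

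$$S=UV-\sum_{a,b}\chi_a\Phi_{ab}\theta_b+\sum_{r=1,2}\frac{\chi_r}{u_r}\,(Y_r-\beta^0_rU).$$

Here $U=u^T\theta$, $V=v^T\theta$ and $Y_r=\sum_a(y_r)_a\chi_a$.

Integrating out $\chi_1,\chi_2$ leaves the Gaussian integral of $(Y_1-\beta_1^0U)(Y_2-\beta_2^0U)(1+UV)/(u_1u_2)$. For generic charges $\Phi$ is invertible, and Wick's theorem gives

$$\frac{\det\Phi}{u_1u_2}\Big[U_1(\beta_2^0-V_2)-U_2(\beta_1^0-V_1)\Big],\qquad U_r=u^T\Phi^{-1}y_r,\quad V_r=v^T\Phi^{-1}y_r.$$

The bracket is the determinant of the Schur complement of $\Phi$ in (2.8). This proves (2.8) up to a constant. Both sides are polynomial in the charges, so the result holds for all of them.

At three points momentum conservation reduces (2.8) to

$$\mathcal V_3=-\frac{x_{12}^2u_3^3}{u_1^2u_2^2}\,\big(u_1\beta_1^3\beta_2^0+u_2\beta_1^0\beta_2^3\big),\tag{2.9}$$

where superscripts on $\beta$ are state labels. For gravitons this is $x_{12}^6/(x_{13}x_{23})^2$.

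For gravitons $\Phi$ is a block of Hodges' matrix [18]. We normalise the MHV amplitude as $x_{12}^6/(x_{13}x_{23})^2$ times the determinant of $\Phi$ without row and column 3. As $\bar\lambda_a\to0$ with $a>3$, both this expression and (2.8) tend to $\Phi_{aa}$ times their $(n-1)$-point versions. The constant is therefore one for all $n$.

### 2.3 Factorisation

The enlarged set of amplitudes is closed under factorisation. At $P_I^2=0$, the term of the residue with a negative leg $\bar I$ on the side $L$ and a positive leg $I$ on the side $R$ is

$$\mathcal M_L\circ\mathcal M_R\equiv\sum_{\mu\in\{0\}\cup L_+}\mathcal M_L\Big|_{\beta^{\mu'}_{\bar I}=\delta^{\mu'}_\mu}\;\;\mathcal M_R\Big|_{(q^I,\beta^I)=(q^\mu,\beta^\mu)}.\tag{2.10}$$

Here $L_+$ is the set of positive legs in $L$. In each factor, the cut leg carries the total charge of the legs it replaces. Thus the line hands on either the state $0$ or the state of a positive leg of $L$. The full residue also contains the term with $L\leftrightarrow R$.

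The proof uses a selection rule, which adapts familiar four-dimensional rank arguments [19]. On a solution of the scattering equations, the polynomial $2\times2$ matrix $\sum_jk_j\prod_{l\ne j}(\sigma-\sigma_l)$ has zero determinant. It therefore equals $\lambda(\sigma)\bar\lambda(\sigma)$, with $\deg\lambda=d$ and $\deg\bar\lambda\le n-2-d$. Say that $e_i$ has *negative type* if it is a combination of $\lambda_i\bar\eta$ and the $\nu_a$.

*If $m\ge d+2$ polarisations have negative type, then $\mathrm{Pf}'\Psi(e)=0$.*

To see this, write $\lambda_j=t_j\lambda(\sigma_j)$ and define

$$h_{ij}=t_it_j\,H(\sigma_i,\sigma_j),\qquad H(\sigma,\sigma')=\frac{\langle\lambda(\sigma)\lambda(\sigma')\rangle}{\sigma-\sigma'}.$$

Since $H$ is a polynomial of degree at most $d-1$ in each variable, $h$ has rank at most $d$. Off the diagonal, $h_{ij}=x_{ij}/\sigma_{ij}$. Moreover $t_j\bar\lambda_j=\bar\lambda(\sigma_j)/\prod_{l\ne j}\sigma_{jl}$, so the residue theorem gives $\sum_jh_{ij}\bar\lambda_j=0$.

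Consider the principal block of $\Psi$ formed by the $n$ momenta and the $m$ polarisations of negative type. Modulo the $\nu_a$, each of these vectors has the form $\lambda_i\bar\rho$. Every entry of the block is $h_{ij}[\bar\rho\bar\rho']$. For the entries $\mathsf C_{ii}$ this follows from $\sum_jh_{ij}\bar\lambda_j=0$. The block thus has rank at most $2d$, and

$$\operatorname{rank}\Psi\le2d+2(n-m)\le2n-4.$$

This proves the rule.

Its parity conjugate shows that a first copy with $p$ negative helicities is supported on $d\le p-1$. Hence an amplitude with $p$ negative helicities vanishes if $p+1$ of the $e_i$ have negative type. This also holds for the three-point MHV amplitude, because all the $e_i\cdot e_j$ then vanish.

Now choose the following basis of polarisations for $K_I=\sum_{i\in L}K_i$, where $c_{aI}=\sum_{i\in L}c_{ai}$:

$$f_0=-\frac{\lambda_I\bar\eta}{u_I},\qquad f_a=-\frac{u_a\nu_a}{u_I},\qquad g_0=\xi\bar\lambda_I,\qquad g_a=\frac{u_I\bar\nu_a+c_{aI}\,\xi\bar\eta}{u_a}.$$

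These vectors are transverse and obey $f_\mu\cdot g_{\mu'}=-\delta_{\mu\mu'}$ and $f_\mu\cdot f_{\mu'}=g_\mu\cdot g_{\mu'}=0$. In each copy, the sum over intermediate states therefore puts $f_\mu$ on one side and $g_\mu$ on the other.

In the first copy $f_a$ is orthogonal to all momenta and polarisations, so only the two four-dimensional helicities propagate. Take the term with positive helicity on the side $R$. The selection rule forbids $f_\mu$ on that side in the second copy. This leaves $f_\mu$ on $L$ and $g_\mu$ on $R$.

On $L$, the vector $f_\mu$ is the polarisation (2.5) with $\beta_{\bar I}^{\mu'}=\delta^{\mu'}_\mu$. It gives zero if $\mu$ is a leg of $R$. On $R$ we have

$$g_\mu\cdot K_j=u_Iq^\mu_j-q^\mu_Iu_j,\qquad g_\mu\cdot e_s=\beta^\mu_s\,\frac{u_I}{u_s},\qquad g_\mu\cdot e_b=0.$$

These are the contractions (2.6) of a positive leg in the state $\mu$. For gravitons the sum reduces to $M_LM_R$, which fixes its normalisation and proves (2.10).

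Several lines can be glued in any order. In every order, each piece passes to each outgoing line either the state $0$ or the state of one of its positive legs, with the coefficient found by expanding that piece in its $\beta$'s.

## 3 NMHV Graviton Scattering Amplitudes

We define the shift for general $k\ge1$, since it will be needed again in section 4:

$$\hat v_r=v_r+z\,w_r,\qquad w_r=\prod_{s\ne r}\frac1{x_{rs}},\qquad q^a\text{ and all }\beta\text{ fixed}.\tag{3.1}$$

We set $w_a=0$ on positive legs. Momentum is conserved because $\sum w_r=\sum x_rw_r=0$. For $k=1$ the momenta move exactly as in [5]. The difference is that the shift of [5] keeps the legs four-dimensional gravitons, and so also replaces $q^a=v$ by $\hat v$.

By (2.2), $P_I^2(z)$ is linear in $z$ with slope $u_I\sum_{r\in L}x_{Ir}w_r$. The slope is non-zero for every channel with negative legs on both sides, since $\sum_{r\in L}w_r\neq0$ and $x_I$ varies with $u$. We denote the zero of $P_I^2(z)$ by $z_I$.

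By (2.4) and the gluon CSW rules, these are the only possible poles. For $n\ge5$ they are distinct. We show below that $\mathcal M(z)$ vanishes at infinity, so

$$\mathcal M=\sum_{(L,R)}\frac{(\mathcal M_L\circ\mathcal M_R)(z_I)}{P_I^2}.\tag{3.2}$$

The sum runs over ordered partitions with at least two legs on each side, at least one negative leg in $L$ and at least two in $R$.

For three negative helicity gravitons, $L$ consists of one negative leg $r$ and a non-empty set of positive legs. The line carries either $(v,1)$ or the state $0$, which is $(v,1)+z_I(w,0)$. We call $(v,1)$ the graviton $h$ and $(w,0)$ the photon $\gamma$. Linearity then gives, for every $n$,

$$\boxed{\;M_n^{\rm NMHV}=\sum_L\frac{\mathcal V_L^h\,\mathcal V_R^h+z_I\,\mathcal V_L^\gamma\,\mathcal V_R^\gamma}{P_I^2},\qquad z_I=\frac{P_I^2}{u_I\,x_{rI}\,w_r}.\;}\tag{3.3}$$

All four factors are determinants (2.8):

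- $\mathcal V_L^h$ and $\mathcal V_R^h$ have the unshifted charges $q=v$ and all $\beta=1$.
- $\mathcal V_L^\gamma$ is $\mathcal V_L^h$ with $y_{\bar I}$ set to zero.
- $\mathcal V_R^\gamma$ is $\mathcal V_R^h$ with the row of $I$ computed from $q^I=w$ and $\beta^I=0$.

The only entry that depends on $z_I$ is $\hat v_I=v_I+z_Iw_r$, in the row $v^T$ of the right-hand vertex.

It remains to bound $\mathcal M(z)$, which we do for all $k$ using (2.4).

Consider first the second copy. A monomial of $\mathsf n_\alpha$ with $p$ factors $e\cdot e$ has $n-2p$ factors $e\cdot K$, and hence $p-1$ factors $K\cdot K$. By (2.6) only the last kind depends on $\hat v$. Every non-zero $e\cdot e$ uses a negative leg, so $p\le k+2$ and

$$\deg_{\hat v}\mathsf n_\alpha\le k+1.\tag{3.4}$$

For the first copy, define an *MHV diagram* to be a tree with labelled legs in which each vertex has at least three legs, exactly two of them negative. Each internal line is negative at one end and positive at the other. Such a diagram has $k$ lines, and each line has negative external legs on both sides.

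We claim that, for any polynomial $Q$ of degree at most three in the $\hat v_r$,

$$Q(\hat v)\,A_\alpha(\hat v)=\sum_T\frac{C_T}{\prod_{I\in T}P_I^2(\hat v)}.\tag{3.5}$$

Here $T$ runs over MHV diagrams, and the $C_T$ are unchanged by any momentum-conserving shift of the $v_r$.

Regard $A_\alpha$ as a component of the $\mathcal N=4$ superamplitude. A component $A[S_1,S_2,S_3,S_4]$ is labelled by the sets of legs carrying each $SU(4)$ index. For gluons all four sets equal $S$, the set of negative legs. The Ward identity of the supercharge $\sum_i\hat v_i\,\partial/\partial\eta_i^1$ is

$$\hat v_r\,A[S,S_2,S_3,S_4]=\sum_a\pm\,v_a\,A[(S\setminus r)\cup a,S_2,S_3,S_4].$$

Its coefficients $v_a$ are unshifted. Using it at most once for each of the first three indices turns $QA_\alpha$ into a combination of components $A[S_1,S_2,S_3,S]$ with unshifted coefficients.

The MHV-vertex expansion holds for every N$^k$MHV component of the $\mathcal N=4$ theory [20]. With reference spinor $\bar\eta$, its vertices depend only on the $\lambda_i$ and $P_I|\bar\eta]$, and so not on $\hat v$. The fourth index occurs twice at each vertex and at exactly one end of each line. Since it is still carried by $S$, only MHV diagrams in the above sense appear. This proves (3.5).

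Taking $Q=\hat v_r^3$ gives $A_\alpha(z)=O(z^{-k-3})$. Together with (3.4), this yields

$$\mathcal M(z)=O(z^{-2})\tag{3.6}$$

for all $n$, all $k\ge1$ and all states. This establishes (3.2) and (3.3) for $n\ge5$.

### 3.1 Four-Point Example $\mathcal M(1^-,2^-,3^-,4^+)$

At four points the three channels go on shell together, so this case needs a direct check. The amplitude is zero by (2.4).

Take arbitrary states and $L=\{1,4\}$. Gluing two copies of (2.9) and using $u_Ix_{1I}=u_4x_{14}$ gives

$$\mathcal V_L\circ\mathcal V_R=-\frac{u_4^5\,\Sigma}{(u_1u_2u_3)^2}\;x_{14}^2x_{23}^2,\qquad \Sigma=u_1\beta_1^4\beta_2^0\beta_3^0+u_2\beta_1^0\beta_2^4\beta_3^0+u_3\beta_1^0\beta_2^0\beta_3^4.$$

The first term of $\Sigma$ comes from $\mu=0$ and the other two from $\mu=4$. The factor $\Sigma$ is the same for all three diagrams.

The propagator is $1/(x_{23}[23])$, and momentum conservation gives $[23]/x_{14}=[31]/x_{24}=[12]/x_{34}$. Therefore

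$$\sum_L\frac{\mathcal V_L\circ\mathcal V_R}{P_I^2}\;\propto\;x_{14}x_{23}+x_{24}x_{31}+x_{34}x_{12}=0.\tag{3.7}$$

So (3.2) holds at four points as well.

### 3.2 Remarks on the Twelve-Point Obstruction

In the rules of [5], the right-hand vertex is a polynomial in $z_I$ whose degree grows with $n$. This produces spurious poles at $\langle r|P_I|\bar\eta]=0$, which no longer cancel once $n\ge12$ [8].

Each term of (3.3) is at most quadratic in $z_I\propto1/x_{rI}$, while its left-hand vertex contains $x_{rI}^3$. These poles are therefore absent term by term.

Subtracting the two expansions gives the boundary term of the original shift explicitly for every $n$:

$$C_\infty=\sum_L\frac{\mathcal V_L^h\mathcal V_R^h+z_I\mathcal V_L^\gamma\mathcal V_R^\gamma-\hat M_L\hat M_R}{P_I^2}.\tag{3.8}$$

Here $\hat M_L$ and $\hat M_R$ are the determinants $\mathcal V_L^h$ and $\mathcal V_R^h$ with the charges $v$ replaced by $v+z_Iw$.

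## 4 Beyond NMHV

### 4.1 General CSW Rules

For all $n$, all $k\ge0$ and all states, including the gravitons (2.7),

$$\boxed{\;\mathcal M=\sum_T\frac{N_T}{\prod_{I\in T}P_I^2}.\;}\tag{4.1}$$

The sum runs over MHV diagrams, and the propagators are unshifted. For a single vertex, $N_T=\mathcal V$. Otherwise,

$$N_T=\sum_{I\in T}\Bigg(\prod_{J\in T,\;J\ne I}\frac{z_J}{z_J-z_I}\Bigg)\big(N_{T_L}\circ N_{T_R}\big)(z_I).\tag{4.2}$$

Here $T_L$ and $T_R$ are the two diagrams obtained by cutting $I$. Each is evaluated by the same rule, starting from the momenta at $z_I$ and using the shift (3.1) of its own negative legs. A state handed across a cut is held fixed from then on.

The weights in (4.2) are Lagrange interpolation weights and sum to one. Thus $N_T$ is a weighted average of at most $k!$ glued products of $k+1$ on-shell vertices. Despite the denominators in (4.2), $N_T$ is a polynomial in $v$, and it factorises on each of its lines:

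$$N_T\big|_{P_I^2=0}=N_{T_L}\circ N_{T_R}.\tag{4.3}$$

For $k\le3$ there is a simpler rule. As in [5], let $v_r\to v_r+\delta_r^T$ be the unique momentum-conserving shift of the negative legs that puts every line of $T$ on shell. Let $\hat{\mathcal V}_T$ be the product of the vertices at this point, glued by (2.10), with the external states held fixed. Then, for all $n$,

$$M_n=\sum_T\frac{\hat{\mathcal V}_T}{\prod_{I\in T}P_I^2}\qquad(k\le3).\tag{4.4}$$

For $k\le2$ the states (2.7) may be used. For $k=3$ one picks a negative leg, labelled 1, and uses

$$q_j^a=\frac{x_{1j}[aj]}{x_{1a}u_a},\qquad \beta_r^a=\frac{x_{1r}}{x_{1a}},\qquad\beta_r^0=1.\tag{4.5}$$

These states reproduce the contractions of $e_a=\lambda_1\bar\lambda_a/x_{1a}$ and $e_r=\epsilon_r$. They describe the same gravitons in another gauge.

### 4.2 Example

Consider the eight-point N$^2$MHV diagram studied in [5]. Its vertices are

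$$X=(1^-,2^-,3^+,I^+),\qquad W=(\bar I^-,\bar J^-,4^+,5^+),\qquad Z=(7^-,8^-,6^+,J^+).$$

Use the states (2.7). At a shift $\delta$, each line carries either the graviton $(v,1)$ or the photon $(\delta,0)$. Write $X^h(\delta)$ and $X^\gamma(\delta)$ for the corresponding determinants, and likewise for $Z$.

The central determinant does not depend on $\delta$, because its positive legs are external. It emits a photon on a line when the corresponding $y$ is set to zero. Emitting two photons makes two columns equal, so $W^{\gamma\gamma}=0$. With the outer vertices at shifts $\delta$ and $\delta'$, the glued product is

$$G(\delta,\delta')=W^{hh}X^h(\delta)Z^h(\delta')+W^{\gamma h}X^\gamma(\delta)Z^h(\delta')+W^{h\gamma}X^h(\delta)Z^\gamma(\delta').$$

Cutting $I$ first fixes $X$ at $\delta=z_Iw$. The second shift then brings $Z$ to the momenta it has at $\delta^T$. The two rules therefore give

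$$N_T=\frac{z_J\,G(z_Iw,\delta^T)-z_I\,G(\delta^T,z_Jw)}{z_J-z_I},\qquad \hat{\mathcal V}_T=G(\delta^T,\delta^T).\tag{4.6}$$

When $z_I=z_J$ we have $z_Iw=\delta^T$, so the apparent pole in $N_T$ cancels. The two numerators need not agree for an individual diagram, but they give the same sum over diagrams.

### 4.3 Proof of the General Rules

We prove (4.1) by induction on $k$, for all states at once. The case $k=0$ is (2.8). If there is no positive leg, the amplitude vanishes and there are no diagrams.

Otherwise apply (3.2). By section 2.3 both factors belong to the enlarged set of amplitudes, and their degrees satisfy $k_L+k_R=k-1$. The induction hypothesis therefore applies to each.

A partition together with a diagram on each side is the same as a diagram $T$ with one marked line $I$. Hence

$$\mathcal M=\sum_T\sum_{I\in T}\frac{(N_{T_L}\circ N_{T_R})(z_I)}{P_I^2\prod_{J\ne I}P_J^2(z_I)}.$$

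Substituting $P_J^2(z_I)=P_J^2\,(z_J-z_I)/z_J$ gives (4.1) and (4.2).

If $P_I^2=0$ then $z_I=0$. The weight of $I$ in (4.2) becomes one and the other weights vanish. This proves (4.3).

To prove polynomiality, we first show that the $P_I^2$ of a diagram are independent linear forms on the $k$-dimensional space of shifts $\delta$. Suppose that $\delta$ changes none of them. By (2.2), $\delta$ then conserves momentum at every vertex. If the positive legs of a vertex are unshifted, so are its two negative legs, since their $x$'s differ. Starting at the vertices whose positive legs are all external and following the lines, we find $\delta=0$. This also shows that $\delta^T$ exists and is unique.

Assume inductively that the numerators of smaller diagrams are polynomial in $v$ and in the states. The $z_I$ are independent linear functions of $v$, so the only possible singularities of (4.2) in $v$ are simple poles at $z_I=z_J$.

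Such a pole occurs in just two terms, whose weights have opposite residues. At $z_I=z_J$ both lines are on shell at the same point. By (4.3), both terms then reduce to the three pieces obtained by cutting $I$ and $J$, glued together. The order of gluing is immaterial, so the residues cancel and $N_T$ is a polynomial.

### 4.4 The Expansion for N$^2$MHV and N$^3$MHV Amplitudes

To prove (4.4), we treat all $k$ shift parameters together. Call a function on a $k$-dimensional affine space *simple* if it is a linear combination of terms $1/(\ell_1\cdots\ell_k)$, where the $\ell_i$ are affine functions with independent linear parts.

The residue of a simple function on a hyperplane is simple on that hyperplane. For $k\ge1$, a simple function without poles is a polynomial that decays along generic lines, so it is zero. By induction, a simple function is determined by its $k$-fold iterated residues.

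For $k\le2$, equation (3.4) gives $\deg\mathsf n_\alpha\le3$. For the states (4.5), $e_1$ is orthogonal to all other polarisations. At most $k+1$ factors $e\cdot e$ can then occur, so $\deg\mathsf n_\alpha\le3$ also holds for $k=3$.

In both cases (2.4) and (3.5) show that

$$F(\delta)=\mathcal M(v+\delta)$$

is simple. The function

$$F'(\delta)=\sum_T\frac{\hat{\mathcal V}_T}{\prod_{I\in T}P_I^2(v+\delta)}$$

is simple as well.

We compute the iterated residues of $F$ by applying (2.10) repeatedly. Each step cuts one of the pieces, and after $k$ steps the pieces are the vertices of a diagram $T$ at the point $\delta^T$. The result is $\hat{\mathcal V}_T$, with the same Jacobian as in the corresponding residue of $F'$.

Distinct channels can coincide only inside a piece with helicities $(-,-,-,+)$. Such a piece contributes zero to $F$. The three corresponding residues of $F'$ cancel by (3.7), which holds for arbitrary states.

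All iterated residues therefore agree, and $F=F'$. Setting $\delta=0$ proves (4.4).

## 5 Conclusions and Comments

We have shown that every N$^k$MHV graviton tree amplitude has an expansion in on-shell MHV vertices and scalar propagators. The large-$z$ behaviour, which was an assumption in [5], follows here from power counting in one copy and supersymmetric Ward identities in the other. The growth with $n$ disappears because the couplings of the positive helicity legs are held fixed. In exchange, the internal lines carry auxiliary photon states as well as gravitons.

Two questions remain open. First, for $k\ge4$ our numerators are weighted averages of products. The proof of the single-product rule uses all three spare $SU(4)$ indices at $k=3$, and we do not claim that rule beyond this point. Second, as in [5], the arguments of a vertex depend on the diagram that contains it. We have not derived the rules from an off-shell action, and it would be interesting to know whether the auxiliary states appear in a gauge-fixed form of the twistor actions [13,14].
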